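\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\nb{\mathbf{n}}
\newcommand\nf{\mathfrak{n}}
\newcommand\Xb{\mathbf{X}}
\newcommand\Zb{\mathbf{Z}}
\newcommand\Fc{\mathcal{F}}
\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\Large\textsc{Half-planar excursions for the whole\\ stable family of growth-fragmentations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
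\end{center}

\begin{quote}\small
\noindent\textbf{Summary.} Bertoin, Budd, Curien and Kortchemski introduced a family of growth-fragmentations $\Xb_\theta$, $\frac12<\theta\le\frac32$. For $\theta\le1$, they are known to appear when a half-planar excursion with Brownian imaginary part is cut at heights. We prove that such an excursion exists for every $\theta\in(\frac12,\frac32]$. Its real part is built from the unique solution to a balance equation on the Brownian tree, driven by a Poisson process of sinks. For $\theta=\frac32$ there are no sinks, so that $\Xb_{3/2}$ is a function of one linear Brownian excursion. We also prove that no L\'evy process can serve as the real part when $\theta>1$.
\end{quote}

\section{Introduction}

A Markovian growth-fragmentation \cite{Ber17} is a population of cells whose sizes evolve independently according to one Markov process. Each negative jump is a birth, and the newborn receives what its mother has lost. Bertoin, Budd, Curien and Kortchemski \cite{BBCK} singled out a family $\Xb_\theta$, $\frac12<\theta\le\frac32$, of self-similar growth-fragmentations. It is tied to $\theta$-stable processes and describes the scaling limits of perimeters in the peeling of Boltzmann planar maps.

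Part of this family has been found in paths of the upper half-plane. One cuts an excursion $(x,y)$ at height $a$ and records the horizontal displacements of the pieces above the cut, keeping only those whose ancestors all have a positive displacement. When $y$ is a Brownian excursion and $x$ an independent Brownian motion, A\"id\'ekon and Da Silva \cite{AD} obtained $\Xb_1$. Da Silva \cite{DS} took for $x$ a spectrally negative $2\theta$-stable process and obtained $\Xb_\theta$ for $\frac12<\theta<1$. Since a stable index is at most $2$, this approach leaves out the range $1<\theta\le\frac32$.

\medskip
This paper covers the whole family. Our main result, Theorem \ref{thm:main}, is that \emph{for every $\theta\in(\frac12,\frac32]$, cutting at heights a suitable half-planar excursion, whose imaginary part follows It\^o's measure, produces $\Xb_\theta$}.

The real part is obtained as follows. We scatter Poisson sinks on the tree coded by $y$, and look for a flux which runs towards the root, adds up at branch points, and is absorbed by the sinks up to their capacity. Theorem \ref{thm:flux} shows that exactly one such flux has the appropriate power law, and that it is a function of $y$ and the sinks. The real part $x$ is an explicit function of this flux. For $\theta=\frac32$ there are no sinks, and $x$ is a continuous path determined by $y$ alone.

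Unlike in \cite{AD,DS}, $(x,y)$ is not built from a planar L\'evy process, and there are no negative cells. For $\theta\le1$ our excursion thus differs from theirs. For $\theta>1$ leaving the L\'evy setting is necessary: Theorem \ref{thm:nogo} shows that no planar L\'evy process with Brownian imaginary part produces $\Xb_\theta$.

\head{Related work.} The process $\Xb_{3/2}$ goes back to \cite{BCK}. Le Gall and Riera \cite{LGR} found a time-change of it in Brownian motion indexed by the Brownian tree. Da Silva, Powell and Watson \cite{DPW} found it in planar Brownian cone excursions, with a local time in place of the height; see \cite{GKK} for a discrete version. For $1<\theta<\frac32$, Miller, Sheffield and Werner \cite{MSW} obtained $\Xb_\theta$ from conformal loop ensembles on Liouville quantum gravity. We know of no earlier construction by cutting excursions in that range. Higher-dimensional versions of \cite{AD,DS} are studied in \cite{DSP}, and another growth-fragmentation is embedded in the Brownian tree in \cite{DuS}.

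Our balance equation is a continuum form of parking on trees. A link between critical parking and growth-fragmentations was predicted by Curien and H\'enard \cite{CH} and by Contat and Curien \cite{CC23}, and proved in \cite{CC25} for fully parked trees and $\theta=\frac32$. We do not use or prove any discrete scaling limit. That the flux needs no extra randomness is an endogeny statement in the sense of Aldous and Bandyopadhyay \cite{AB}. The square root in Lemma \ref{lem:WH} is the continuum counterpart of the universal harmonic function of the peeling process \cite{Bud}. Once the flux is constructed, we identify the cell system by the method of \cite{LGR,AD,DS}.

\medskip
Section \ref{sec:setup} sets up the notation. The flux is constructed in Section \ref{sec:flux}. Section \ref{sec:GF} builds the real part and proves the main theorem, and Section \ref{sec:levy} deals with L\'evy excursions.

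\section{Excursions cut at heights}\label{sec:setup}

\subsection{Notation and setup}

Let $n$ be It\^o's measure of positive Brownian excursions $y$, with duration $R$, normalised by $n(1-\ee^{-qR})=\sqrt{q/2}$. A \emph{sub-excursion above $a\ge0$} is a connected component $I=(i_-,i_+)$ of $\{y>a\}$. For $0\le a<y(t)$, let $I_a^t$ be the one that contains $t$. The family $(I^t_a)_{a<y(t)}$ is the \emph{branch} of $t$. Two sub-excursions above the same level are \emph{neighbours} if they share an endpoint. The neighbours $J$ of the $I_a^t$ are the \emph{side excursions} of $t$. We write $a_J$ for the level of $J$, and set $\epsilon_J=1$ or $-1$ according to whether $J$ is to the left or to the right of $t$.

A \emph{half-planar excursion} is a pair $u=(x,y)$, where $x$ is c\`adl\`ag on $[0,R]$, starts from $0$ and is continuous at $R$. The \emph{size} of $I$ is
\[
\Delta(I):=x(i_+-)-x(i_-).
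\]
We say that $I$ is \emph{retained} if $\inf_{I'\supset I}\Delta(I')>0$, and let $\Zb(a)$ be the multiset of the sizes of the retained sub-excursions above $a$. This plays the role of the removal of negative cells and their progeny in \cite{AD,DS}.

\subsection{The stable family}

Fix $\theta\in(\frac12,\frac32]$ and set $c_+:=\Gamma(1+\theta)/\pi$ and $c_-:=-\cos(\pi\theta)\,c_+\ge0$. For $\theta<q<2\theta+1$, let
\begin{align}
\kappa_\theta(q)&:=\pi^{-1}\cos(\pi(q-\theta))\,\Gamma(q-\theta)\,\Gamma(1+2\theta-q),\notag\\
\Psi_\theta(q)&:=\kappa_\theta(q)-c_+\int_0^{1/2}v^{q-1-\theta}(1-v)^{-1-\theta}\,\dd v.\label{eq:Psi}
\end{align}
By \cite[Section 5]{BBCK}, $\Psi_\theta$ extends to $q<2\theta+1$ as the Laplace exponent of a L\'evy process without killing. The \emph{cell process} is the positive self-similar Markov process of index $\theta$ with Lamperti exponent $\Psi_\theta$. Start one cell from $z>0$ and, recursively, start an independent cell from $v$ whenever a cell jumps by $-v<0$. Then $\Xb_\theta(a)$ is the multiset of the sizes of the cells alive at time $a$. This is the process with cumulant $\kappa_\theta$ denoted by $\Xb_\theta^{(-\theta)}$ in \cite{BBCK}.

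By \emph{the stable process} we mean the strictly $\theta$-stable process $\xi$ with
\[
\Eb[\ee^{-s\xi_a}]=\ee^{-a\psi_0(s)},\qquad \psi_0(s):=s^{1/2}(-s)^{\theta-1/2},\qquad s\in i\R .
\]
Its L\'evy density is $c_\pm|z|^{-1-\theta}$ on $\R_\pm$, and its positivity parameter is $1/(2\theta)$. We write $\overline\xi$ and $\underline\xi$ for running suprema and infima.

\subsection{Sinks and Bismut's description}

Given $y$, let $\sigma$ be a Poisson point process of pairs $(I,v)$ with intensity
\[
\Big(\int_0^\infty\dd a\sum_{I\text{ above }a}\delta_I\Big)\otimes c_-v^{-1-\theta}\dd v .
\]
An atom $(I,v)$ is a \emph{sink} of \emph{capacity} $v$. There are no sinks if $\theta=\frac32$. Let $\nb$ be the resulting measure on pairs $e=(y,\sigma)$. A sub-excursion $I$ defines a pair $e_I$, made of the shifted path on $I$ and of the sinks located at the $I'\subsetneq I$.

Let $\Pi^t$ record the triples $(a_J,\epsilon_J,e_J)$ for the side excursions of $t$, together with the levels and capacities of the sinks on the branch of $t$. Under $\Pb$, let $\Pi$ consist of two independent Poisson point processes, indexed by levels $a>0$, with intensities $2\,\dd a\,(\delta_1+\delta_{-1})(\dd\epsilon)\,\nb(\dd e)$ and $\dd a\,c_-v^{-1-\theta}\dd v$. Write $\Pi_{<h}$ for its restriction to $(0,h)$. Bismut's description \cite[Theorem XII.4.7]{RY} and excursion theory above the infimum give, for $F\ge0$,
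\begin{equation}\label{eq:bismut}
\nb\Big[\int_0^RF(y(t),\Pi^t)\,\dd t\Big]=\int_0^\infty\Eb[F(h,\Pi_{<h})]\,\dd h .
\end{equation}
Let $\Pi^I$ be the part of $\Pi^t$, $t\in I$, strictly below the level of $I$. Writing a sum over $I$ as an integral over $t\in I$ with weight $1/|I|$, and using \eqref{eq:bismut} twice, we get for each $a>0$
\begin{equation}\label{eq:level}
\nb\Big[\sum_{I\text{ above }a}F(\Pi^I,e_I)\Big]=\int\nb(\dd e)\,\Eb[F(\Pi_{<a},e)] .
\end{equation}
The same argument and Mecke's formula give, for the sum over ordered pairs of neighbours,
\begin{equation}\label{eq:pairs}
\nb\Big[\sum_{(I,J)}F(a_J,\Pi^I,e_I,e_J)\Big]=4\int_0^\infty\dd a\iint\nb(\dd e)\,\nb(\dd e')\,\Eb[F(a,\Pi_{<a},e,e')] .
\end{equation}

\section{The flux of a Brownian excursion}\label{sec:flux}

\subsection{Description and result}

Let $\Phi$ be a measurable function of $e$, with values in $[0,\infty)$, such that
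\begin{equation}\tag{F1}
4\,\nb(\Phi\in\dd z)=c_+z^{-1-\theta}\dd z\quad\text{on }(0,\infty).
\end{equation}
Set $b_\delta:=(c_+-c_-)\delta^{1-\theta}/(\theta-1)$ if $\theta>1$, and $b_\delta:=0$ otherwise. Along the branch of $t$, define
\begin{equation}\label{eq:xi}
\xi^t_a:=\lim_{\delta\downarrow0}\Big(\sum_{a_J\le a}\Phi(e_J)\one_{\Phi(e_J)>\delta}-\sum_{\text{sinks at levels}\le a}v\,\one_{v>\delta}-ab_\delta\Big),\qquad a<y(t).
\end{equation}
Let $\xi$ be the same expression computed from $\Pi$. By the L\'evy--It\^o decomposition, the limit defining $\xi$ exists locally uniformly, $\Pb$-a.s., and $\xi$ is the stable process. By \eqref{eq:bismut}, $\xi^t$ is then well defined for $\nb$-a.e.\ $e$ and a.e.\ $t$. We call $\Phi$ a \emph{flux} if it satisfies (F1) and, for $\nb$-a.e.\ $e$ and a.e.\ $t$,
\begin{equation}\tag{F2}
\Phi(e)=\sup_{0\le a<y(t)}\xi^t_a .
\end{equation}
The right-hand side is Skorokhod's formula for the outflow of the branch of $t$, when the side excursions pour their flux into it and the sinks absorb what they can.

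\begin{Thm}\label{thm:flux}
For every $\theta\in(\frac12,\frac32]$ there is a flux, and it is unique up to $\nb$-null sets.
\end{Thm}

The rest of this section proves the theorem. We will often use the following identity. Let $J$ be a side excursion of $t$ at level $c$, let $I=I_c^t$, and suppose that $\Phi(e_I)=\sup_{b\ge c}(\xi_b^t-\xi_c^t)$. Since $\xi^t_c=\xi^t_{c-}+\Phi(e_J)$, we have for $a<c$
\begin{equation}\label{eq:two}
\sup_{b\ge a}\xi^t_b=\max\Big\{\sup_{a\le b<c}\xi^t_b,\ \ \xi^t_{c-}+\Phi(e_I)+\Phi(e_J)\Big\}.
\end{equation}
The right-hand side is symmetric in $I$ and $J$.

\subsection{Ranks and a Wiener--Hopf factorisation}

\noindent\textbf{Ranks.} Put
\[
K:=\frac{\Gamma(\theta)}{\sqrt\pi\,\Gamma(\theta+\frac12)},\qquad q(m):=\frac{K^2m^{2\theta}}8 .
\]
Given $e$, sample a Poisson process of \emph{marks} $(t,m)\in(0,R)\times(0,\infty)$ with intensity $\dd t\,\dd q(m)$, and call $m$ the \emph{rank} of the mark. We regard the marks, and any independent variables attached to them, as part of $e$. Formulas \eqref{eq:bismut}--\eqref{eq:pairs} remain valid. We allow auxiliary functionals to depend on these data, but a flux must depend on $(y,\sigma)$ only.

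Let $t_*$ be the mark of lowest rank. Its rank $M$ is called the rank of $e$, and $4\,\nb(M\le m)=Km^\theta$. Under $\Pb$, the first level $\zeta_m$ of a side excursion of rank at most $m$ is exponential with rate $Km^\theta$. Since $\dd q(m)=Km^\theta\,\nb(M\in\dd m)$, Mecke's formula and \eqref{eq:bismut} show that
\begin{equation}\label{eq:spine}
\text{given $M=m$, the pair $(y(t_*),\Pi^{t_*})$ is distributed as $(\zeta_m,\Pi_{<\zeta_m})$.}
\end{equation}

Let $\Phi$ satisfy (F1), let $\nu_m$ be its law given $M=m$, and let $\hat\nu_m$ be the Laplace transform of $\nu_m$. Before $\zeta_m$, the process $\xi$ is a L\'evy process run up to an independent exponential time, and $\Eb[\ee^{-s\xi_a};a<\zeta_m]=\ee^{-a\psi_m(s)}$ with
\begin{equation}\label{eq:psim}
\psi_m(s)=\psi_0(s)+K\theta\int_0^mr^{\theta-1}\hat\nu_r(s)\,\dd r,\qquad s\in i\R .
\end{equation}

\head{The factorisation.} We use the following classical facts, see \cite[Chapter VI]{Ber96} and \cite[Section 45]{Sato}. At time $\zeta_m-$, the variables $\overline\xi$ and $\xi-\overline\xi$ are independent, and the latter has the law of $\underline\xi$. Their transforms give the only factorisation of $\psi_m(0)/\psi_m$ into transforms of driftless infinitely divisible laws on $\R_+$ and on $\R_-$. The functions $\lambda\mapsto1/\Eb[\ee^{-\lambda\overline\xi}]$ and $\lambda\mapsto1/\Eb[\ee^{\lambda\underline\xi}]$ are Bernstein functions, and the first one has a positive drift only if the process creeps upwards.

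Let $g_m$ be the Gamma law with density $g_m(z)=\sqrt{m/(\pi z)}\,\ee^{-mz}$. Then
\[
\int_0^\infty g_m(z)\,K\,\dd(m^\theta)=c_+z^{-1-\theta},
\]
so that (F1) holds whenever $\nu_m=g_m$ for all $m$.

\begin{Lem}\label{lem:WH}
If $\nu_r=g_r$ for all $r$, then $\overline\xi_{\zeta_m-}$ has law $g_m$. Moreover, the stable process satisfies, for $A,v>0$,
\begin{equation}\label{eq:green}
\int_0^\infty\Pb\big(\overline\xi_a<A,\ \overline\xi_a-\xi_a<v\big)\,\dd a\le\ee^2A^{1/2}v^{\theta-1/2}.
\end{equation}
\end{Lem}

\begin{proof}
Set
\[
h_m(\lambda):=K\theta\int_0^1\big(tm+(1-t)\lambda\big)^{\theta-1/2}\,t^{-1/2}\,\dd t .
\]
This is a Bernstein function, because $0<\theta-\frac12\le1$. We have $h_0(\lambda)=\lambda^{\theta-1/2}$ and $\sqrt m\,h_m(0)=Km^\theta$. For $s\in i\R$ and $f(t):=(t(m+s)-s)^{\theta-1/2}$,
\[
\partial_m\big(\sqrt{m+s}\,h_m(-s)\big)=\frac{K\theta}{\sqrt{m+s}}\int_0^1\big(t^{1/2}f(t)\big)'\,\dd t=K\theta\,m^{\theta-1}\sqrt{\frac m{m+s}} .
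\]
Comparing with \eqref{eq:psim}, we get $\psi_m(s)=\sqrt{m+s}\,h_m(-s)$.

Both $\sqrt{m/(m+\lambda)}$ and $h_m(0)/h_m(\lambda)$ are Laplace transforms of subordinators taken at independent exponential times, hence of driftless infinitely divisible laws. By uniqueness, they are the Laplace transforms of $\overline\xi_{\zeta_m-}$ and $-\underline\xi_{\zeta_m-}$. This proves the first claim. By independence and Markov's inequality, the integral in \eqref{eq:green}, restricted to $\{a<\zeta_m\}$, is at most
\[
\frac{\ee^2}{Km^\theta}\cdot\frac{\sqrt m}{\sqrt{m+1/A}}\cdot\frac{h_m(0)}{h_m(1/v)}\le\ee^2A^{1/2}v^{\theta-1/2}.
\]
It remains to let $m\downarrow0$.
\end{proof}

\subsection{Approximate fluxes}

Fix $r>0$ and attach to each mark an independent variable $G$ with law $g_1$. We define $\Phi_r$ by induction on the number of marks of rank at most $r$:
\begin{itemize}
\item if $M>r$, then $\Phi_r(e):=G/M$, where $G$ is the variable attached to $t_*$;
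\item if $M\le r$, then $\Phi_r(e):=\sup\xi^{t_*}$, where \eqref{eq:xi} is computed with $\Phi_r$.
\end{itemize}
The limit \eqref{eq:xi} exists, since all but finitely many side excursions have rank above $r$. Different approximations will always use independent families of variables $G$.

\begin{Lem}\label{lem:gamma}
Given $M=m$, $\Phi_r$ has law $g_m$.
\end{Lem}

\begin{proof}
Let $d(m)$ be the total variation distance between the two laws. It vanishes for $m>r$. For $m\le r$, use \eqref{eq:spine} and couple the value of each side excursion of rank $m'$ optimally with a variable of law $g_{m'}$. By Lemma \ref{lem:WH}, $d(m)$ is at most the expected number of failures, that is
\[
d(m)\le m^{-\theta}\int_m^rd(m')\,\dd(m'^\theta).
\]
Gr\"onwall's lemma gives $d=0$.
\end{proof}

\noindent\textbf{The exploration up to rank $r$.} We first reveal $M$. If $M\le r$, we reveal $y(t_*)$, the sinks on the branch of $t_*$, and the levels, sides and ranks of its side excursions. We then do the same in each side excursion of rank at most $r$. This stops after finitely many steps. Let $\Fc_r$ be the $\sigma$-field of the revealed data; it increases with $r$.

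The side excursions of rank above $r$ met along the way are called \emph{unexplored}. They cover almost every time, and each has a neighbour of rank at most $r$. By \eqref{eq:spine}, given $\Fc_r$ they are independent, each with law $\nb$ conditioned on its rank.

For $r'\ge r$ and on $\{M\le r\}$, $\Phi_{r'}(e)$ is a function of the values $\Phi_{r'}(e_J)$ on these excursions, and this $\Fc_r$-measurable function does not depend on $r'$. Lemma \ref{lem:gamma} therefore implies that
\begin{equation}\label{eq:iid}
\text{given $\Fc_r$, the variables $\Phi_r$ and $\Phi_{r'}$ are independent and have the same law.}
\end{equation}
This includes the case of two copies with $r'=r$, and it is immediate on $\{M>r\}$.

By \eqref{eq:two} and induction on the number of marks of rank at most $r$,
\begin{equation}\label{eq:allmarks}
\Phi_r(e)=\sup\xi^t\quad\text{for every mark $t$ of rank at most $r$}.
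\end{equation}
If $J$ is unexplored, with level $c$ and neighbour $I$, applying \eqref{eq:two} to the lowest mark of $I$ gives
\begin{equation}\label{eq:pivot}
\Phi_r(e)=\max\big\{\overline\xi_{c-},\ \xi_{c-}+\Phi_r(e_I)+\Phi_r(e_J)\big\},
\end{equation}
where $\xi$ is computed along the branch below $I$ and $J$.

\subsection{The auxiliary noise disappears}

\begin{Prop}\label{prop:var}
For all $A,m>0$, we have $\nb\big[\Var(\Phi_r\wedge A\mid\Fc_r);\,M\le m\big]\to0$ as $r\to\infty$.
\end{Prop}

\begin{proof}[Proof for $\theta<\frac32$]
Given $\Fc_r$, $\Phi_r$ is a function of the independent variables $\Phi_r(e_J)$, $J$ unexplored. Let $\Phi_r^J$ be its value when the coordinate $J$ is resampled. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, which extends to countably many variables by martingale convergence, bounds the conditional variance by the conditional expectation of
\[
\sum_J(\Phi_r\wedge A-\Phi^J_r\wedge A)_+^2 .
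\]
In \eqref{eq:pivot}, only $\Phi_r(e_J)$ is affected by the resampling. Hence the term $J$ is at most $\Phi_r(e_J)^2$, and it vanishes unless
\[
\overline\xi_{c-}<A\quad\text{and}\quad\overline\xi_{c-}-\xi_{c-}<\Phi_r(e_I)+\Phi_r(e_J).
\]
Let $\mu^+:=\nb(\Phi_r\in\cdot\,,M>r)$ and $\mu^-:=\nb(\Phi_r\in\cdot\,,M\le r)$. By \eqref{eq:pairs} and \eqref{eq:green},
\[
\nb\big[\Var(\Phi_r\wedge A\mid\Fc_r);\,M\le r\big]\le4\ee^2\sqrt A\iint z^2(z+z')^{\theta-1/2}\,\mu^+(\dd z)\,\mu^-(\dd z').
\]
By Lemma \ref{lem:gamma}, the $p$-th moment of $\mu^+$ for $p>\theta$, and that of $\mu^-$ for $0\le p<\theta$, are finite constants times $r^{\theta-p}$. Since $(z+z')^{\theta-1/2}\le z^{\theta-1/2}+z'^{\,\theta-1/2}$, the right-hand side is $O(r^{\theta-3/2})$.
\end{proof}

For $\theta=\frac32$ this bound does not tend to $0$. We use instead an exact cancellation in a third moment.

\begin{proof}[Proof for $\theta=\frac32$]
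For $\tau\in\R$, let $(Z_\tau,Z'_\tau)$ have the law, given $M=1$, of two copies of $\Phi_{\ee^\tau}$ that differ only through the variables $G$. By scaling, two copies of $\Phi_r$ given $M=m$ are distributed as $m^{-1}(Z_\tau,Z_\tau')$ with $\tau=\log(r/m)$. Define the bounded functions
\[
\alpha(\tau):=\Eb[(Z_\tau-Z'_\tau)^2],\qquad\beta(\tau):=\Eb[(Z_\tau-Z'_\tau)^2(Z_\tau+Z'_\tau)] .
\]
By \eqref{eq:iid}, $\alpha(\log r)=2\,\nb[\Var(\Phi_r\mid\Fc_r)\mid M=1]$. By dominated convergence, it is enough to show that $\alpha(\tau)\to0$.

The function $\alpha$ is nonincreasing. Indeed, for $r'>r$ the mean of $\Var(\Phi_{r'}\mid\Fc_{r'})$ is at most that of $\Var(\Phi_{r'}\mid\Fc_r)$, and the latter equals $\Var(\Phi_r\mid\Fc_r)$ by \eqref{eq:iid}.

Fix $\tau\ge0$. By \eqref{eq:spine}, $(Z_\tau,Z'_\tau)$ is the pair of suprema of a planar L\'evy process $(\xi,\xi')$ before an independent exponential time $\zeta$ of rate $K$. This process has no Gaussian part, and it makes jumps $\ee^{-s}(Z_{\tau-s},Z'_{\tau-s})$ at rate $\frac32K\ee^{3s/2}\dd s$, $s>0$. Each coordinate is the centred stable process deprived of its jumps of rank at most $1$. Its mean per unit time is thus
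\[
-\int_0^1\frac1{2m}\,K\,\dd(m^{3/2})=-\frac32K .
\]
The supremum of $|\xi|+|\xi'|$ before $\zeta$ has moments of all orders.

Let $L:=-\underline\xi$, $L':=-\underline\xi'$ and $(V,V'):=(\xi+L,\xi'+L')$. There are no negative jumps, so $L$ and $L'$ are continuous, and they increase only when $V=0$ and $V'=0$ respectively. By time reversal, $(V_\zeta,V'_\zeta)$ has the law of $(Z_\tau,Z'_\tau)$. If $\mathcal L$ is the generator of $(\xi,\xi')$ and $f$ is a polynomial vanishing at the origin, It\^o's formula gives
\begin{equation}\label{eq:ito}
\Eb f(Z_\tau,Z'_\tau)=K^{-1}\,\Eb\,\mathcal Lf(Z_\tau,Z'_\tau)+\Eb\int_0^\zeta\big(\partial_1f(0,V')\,\dd L+\partial_2f(V,0)\,\dd L'\big).
\end{equation}
Introduce the averages
\[
\bar\alpha(\tau):=\int_0^\infty\tfrac12\ee^{-s/2}\alpha(\tau-s)\,\dd s,\qquad\bar\beta(\tau):=\int_0^\infty\tfrac32\ee^{-3s/2}\beta(\tau-s)\,\dd s,
\]
and the boundary terms $\Lambda_k(\tau):=\Eb\int_0^\zeta(V'^k\dd L+V^k\dd L')$.

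For $f=(z-z')^2$ we have $K^{-1}\mathcal Lf=3\bar\alpha$ and $\partial_1f(0,z')=-2z'$. For $f=(z-z')^2(z+z')$, the symmetry of the jumps gives
\[
K^{-1}\mathcal Lf=-3(z-z')^2+3\bar\alpha\,(z+z')+\bar\beta,\qquad\partial_1f(0,z')=-z'^2 .
\]
Since $\Eb[Z_\tau+Z'_\tau]=1$, equation \eqref{eq:ito} becomes in these two cases
\begin{equation}\label{eq:moments}
2\Lambda_1=3\bar\alpha-\alpha,\qquad\Lambda_2=3(\bar\alpha-\alpha)+(\bar\beta-\beta).
\end{equation}
By Fubini's theorem, $\int_0^T(\bar\alpha-\alpha)\le2\sup\alpha$ and $\int_0^T(\bar\beta-\beta)\le\frac23\sup\beta$ for all $T$. Hence $\int_0^\infty\Lambda_2<\infty$. On the other hand, $\bar\alpha\ge\alpha$, so that \eqref{eq:moments} and the Cauchy--Schwarz inequality give
\[
\alpha^2\le\Lambda_1^2\le\Lambda_0\Lambda_2 .
\]
The quantity $\Lambda_0=2\,\Eb[L_\zeta]$ is finite and does not depend on $\tau$. Thus $\int_0^\infty\alpha^2<\infty$, and $\alpha(\tau)\to0$ by monotonicity.
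\end{proof}

\subsection{Proof of Theorem \ref{thm:flux}}

\noindent\textbf{Existence.} By \eqref{eq:iid}, Lemma \ref{lem:gamma} and Proposition \ref{prop:var}, $(\Phi_r)_{r\in\mathbb N}$ is Cauchy in measure on each set $\{M\le m\}$. Call $\Phi$ its limit. Given $M=m$ it has law $g_m$, so (F1) holds. Since $\Phi\wedge A$ is also the limit of $\nb[\Phi_r\wedge A\mid\Fc_r]$, it does not depend on the variables $G$.

Under $\Pb$, the process $\xi$ computed with $\Phi_r$ converges locally uniformly in probability to the one computed with $\Phi$. Indeed, all these processes have the same law, so the error made by stopping at a fixed $\delta$ in \eqref{eq:xi} is small uniformly in $r$. For fixed $\delta$, the truncated sums converge, because $\Phi_r\to\Phi$ in measure on each $\{M\le m\}$, $\nb(\Phi=\delta)=0$, and $\nb(\Phi_r>\delta,M>m)\to0$ as $m\to\infty$, uniformly in $r$.

By \eqref{eq:bismut} and Mecke's formula, this convergence transfers to $\xi^t$, both for almost every $t$ and for the marks $t$. Passing to the limit in \eqref{eq:allmarks}, we get
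\begin{equation}\label{eq:limitmarks}
\Phi(e)=\sup\xi^t\quad\text{for every mark }t .
\end{equation}
Now let $t$ be a Lebesgue-typical time, and let $J$ be the unexplored excursion that contains it. Its level $c_r$ tends to $y(t)$, because the marks are dense. By \eqref{eq:pivot}, with $\xi^t$ computed from $\Phi_r$,
\[
0\le\Phi_r(e)-\sup_{a\le c_r}\xi_a^t\le\Phi_r(e_J)\le G/r,
\]
where $G$ has law $g_1$. Letting $r\to\infty$ proves (F2).

It remains to see that $\Phi$ does not depend on the marks. Adding a mark at $t$ does not alter the side excursions of $t$. By \eqref{eq:limitmarks}, Mecke's formula and (F2), for a.e.\ $(e,t,m)$,
\[
\Phi(e+\delta_{(t,m)})=\sup\xi^t=\Phi(e).
\]
The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} bounds the variance of a functional by the integrated mean square effect of adding a point. Applied to $\Phi\wedge A$ given $(y,\sigma)$, it shows that $\Phi$ is a.e.\ a function of $(y,\sigma)$. So $\Phi$ is a flux.

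\head{Uniqueness.} Let $\Phi$ be any flux. We first show that $\nu_m=g_m$. By (F2) and \eqref{eq:spine}, we may take for $\nu_m$ the law of $\overline\xi_{\zeta_m-}$. Set $\rho_m(s):=\Eb[\exp(-s\underline\xi_{\zeta_m-})]$, so that
\[
Km^\theta/\psi_m=\hat\nu_m\,\rho_m\quad\text{on }i\R .
\]
The functions $1/\hat\nu_m$ and $1/\rho_m$ are analytic in the right and left half-planes respectively, continuous up to $i\R$, and grow at most linearly. Differentiating $\psi_m^2$ in $m$ by means of \eqref{eq:psim}, we obtain on $i\R$
\[
\psi_m(s)^2=H_m(s):=s(-s)^{2\theta-1}+2K^2\theta\int_0^m\frac{r^{2\theta-1}}{\rho_r(s)}\,\dd r .
\]
On $i\R$, we have $|1/\rho_r|\le|\psi_r|/(Kr^\theta)\le1+|s|^\theta/(Kr^\theta)$. The maximum principle for the bounded function $(1-s)^{-2}/\rho_r(s)$ then gives $|1/\rho_r(s)|\le C_mr^{-\theta}|1-s|^2$ in the left half-plane, for $r\le m$. So $H_m$ is analytic there, with polynomial growth. Now
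\[
\hat\nu_m^{-2}=H_m\,\rho_m^2/(Km^\theta)^2\quad\text{on }i\R .
\]
The two sides glue into an entire function of polynomial growth, hence into a polynomial.

This polynomial is not constant, since $\xi$ has positive jumps before $\zeta_m$. It is $o(s^2)$ as $s\to+\infty$, since the stable process does not creep upwards. It is therefore $1+s/\mu(m)$ for some $\mu(m)>0$, which means that $\nu_m=g_{\mu(m)}$. For real $s<0$, $H_m(s)$ has the sign of $s+\mu(m)$ and increases with $m$. Hence $\mu$ is nondecreasing. By (F1) and the injectivity of the Laplace transform, $\mu$ preserves the measure $\dd(m^\theta)$. Thus $\mu(m)=m$ a.e.

By (F2), $\Phi$ obeys the recursion that defines $\Phi_r$ on $\{M\le r\}$, and we have just seen that it has the same law given $M$. Consequently \eqref{eq:iid} holds with $\Phi$ in place of $\Phi_{r'}$. Proposition \ref{prop:var} then shows that $\Phi=\lim\Phi_r$. \qed

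\section{The growth-fragmentation in the whole range}\label{sec:GF}

From now on $\Phi$ is the flux of Theorem \ref{thm:flux}.

\subsection{The real part}

We first extend $\Phi$ to all sub-excursions at once. For $I$ above $a$ and a mark $t\in I$, set
\begin{equation}\label{eq:phi}
\varphi(I):=\sup_{a\le b<y(t)}(\xi^t_b-\xi^t_a),\qquad
D(I):=\lim_{\delta\downarrow0}\sum_{a_J\le a}\epsilon_J\,\Phi(e_J)\,\one_{\Phi(e_J)>\delta},
\end{equation}
where the sum is over the side excursions of $t$. Along the branch of $t$, the second limit exists uniformly, as it defines a symmetric stable process under $\Pb$.

By (F2), $\varphi(I)=\Phi(e_I)$ if $I$ is $(0,R)$ or a side excursion of a mark. By the symmetry of \eqref{eq:two}, $\varphi(I)$ does not depend on the choice of the mark $t\in I$. Almost every $t\in I$ then gives the same value, so $\varphi$ and $D$ are functions of $(y,\sigma)$. Put
\[
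x^\pm(I):=\tfrac12\big(\Phi(e)+D(I)\pm\varphi(I)\big).
\]

\begin{Prop}\label{prop:x}
For $\nb$-a.e.\ $e$, there is a unique half-planar excursion $(x,y)$ such that $x(i_-)=x^-(I)$ and $x(i_+-)=x^+(I)$ for every sub-excursion $I$. In particular $\Delta(I)=\varphi(I)$ for all $I$, and $x(R)=\Phi(e)$. If $\theta=\frac32$, then $x$ is continuous.
\end{Prop}

\begin{proof}
Uniqueness holds because the times $i_-$ are dense. For existence, call $(0,R)$ the \emph{node} of generation $0$. The children of a node $W=(w_-,w_+)$ are the side excursions, inside $W$, of its lowest mark $t_W$. The \emph{spine} of $W$ consists of the $I$ with $t_W\in I\subset W$. Every $I$ lies on a spine. Indeed, the successive nodes containing $I$ have increasing ranks, bounded by that of $I$, so there is a last one.

Let $O_W$ be the supremum of $|D(I)-D(W)|+\varphi(I)$ over the spine of $W$. By \eqref{eq:spine} and scaling, if $W$ has rank $m$, then $O_W$ is distributed as $O/m$ for a fixed variable $O$. We have $\Eb[O^4]<\infty$. To see this, bound $\varphi$ by twice the supremum of $|\xi|$ after erasing the sinks of capacity above $1$. This process and $D$ are L\'evy processes whose L\'evy measures have exponential tails, and they are run for an independent exponential time.

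For a node of rank $m$, the sum over its children of their ranks to the power $-4$ has mean $m^{-\theta}\int_m^\infty r^{-4}\dd(r^\theta)=m^{-4}\theta/(4-\theta)$. Hence, writing $|W|$ for the generation,
\[
\nb\Big[\sum_{|W|=k}O_W^4\ \Big|\ M=m\Big]=\Eb[O^4]\,m^{-4}\Big(\frac\theta{4-\theta}\Big)^k .
\]
Since $\theta<2$, a.e.\ $\sum_k\max_{|W|=k}O_W<\infty$, and $O_W\to0$ within each generation.

Let $a_W(t)$ be the minimum of $y$ between $t$ and $t_W$, and let $x_W^\pm(a):=x^\pm(I_a^{t_W})$. Define $f_W:=0$ outside $[w_-,w_+)$, and
\[
f_W(t):=\begin{cases}x_W^-(a_W(t))-x^+(W),&w_-\le t<t_W,\\ x_W^+(a_W(t)-)-x^+(W),&t_W\le t<w_+.\end{cases}
\]
Each $f_W$ is c\`adl\`ag and bounded by $O_W$, and the intervals $[w_-,w_+)$ of one generation are disjoint. So the series $x:=\Phi(e)+\sum_Wf_W$ converges uniformly, and $x$ is c\`adl\`ag.

Let $W'$ be a child of $W$ at level $c$, with neighbour $I$. At level $c$, the value of $\varphi$ along the spine of $W$ drops from $\varphi(I)+\varphi(W')$ to $\varphi(I)$. If $D_0$ is the left limit of $D$ at that level, then
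\[
D(I)=D_0+\epsilon_{W'}\varphi(W'),\qquad D(W')=D_0-\epsilon_{W'}\varphi(I).
\]
It follows that $x^+(W')$ equals $x_W^-(c)$ if $W'$ is on the left, and $x_W^+(c-)$ if it is on the right. In both cases $f_W=x^+(W')-x^+(W)$ on $[w'_-,w'_+)$. By telescoping, $\Phi(e)$ plus the contribution of the strict ancestors of a node $W$ equals $x^+(W)$ on $[w_-,w_+)$.

Now let $I$, above $a$, lie on the spine of $W$. The function attached to a strict descendant of $W$ vanishes at $i_-$ and on a left neighbourhood of $i_+$. Moreover $a_W(i_-)=a$, and $a_W(t)$ decreases to $a$ from above as $t\uparrow i_+$. This gives $x(i_-)=x^-(I)$ and $x(i_+-)=x^+(I)$.

Finally, if there are no sinks, the only jumps of $f_W$ are $-\varphi(W)$ at $w_-$ and $\varphi(W')$ at $w'_-$ for each child $W'$. These cancel in the sum.
\end{proof}

Let $\nf^\theta$ be the image of $\nb$ under $e\mapsto u=(x,y)$. Multiplying capacities by $c$, heights by $c^\theta$ and times by $c^{2\theta}$ maps $\nb$ to $c^\theta\nb$. By uniqueness in Theorem \ref{thm:flux}, it multiplies $\Phi$, and hence $x$, by $c$. We can therefore disintegrate
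\begin{equation}\label{eq:disint}
\nf^\theta=\frac{c_+}4\int_0^\infty\frac{\dd z}{z^{1+\theta}}\,\gamma_z^\theta,
\end{equation}
where $\gamma^\theta_z$ is a probability measure on excursions with $x(R)=z$, obtained from $\gamma_1^\theta$ by scaling.

\subsection{Cutting at heights}

\begin{Thm}\label{thm:main}
Let $\theta\in(\frac12,\frac32]$. Under $\nf^\theta$, the imaginary part $y$ follows It\^o's measure. The real part is a function of $y$ and the sinks, and of $y$ alone if $\theta=\frac32$. For every $z>0$, under $\gamma_z^\theta$,
\[
(\Zb(a),\,a\ge0)\quad\text{has the law of $\Xb_\theta$ started from $z$.}
\]
\end{Thm}

Only the last claim remains to be proved, and by scaling it is enough to prove it for a.e.\ $z$. For $I$ above $a$ and $b\le a$, let $I_b$ be the sub-excursion above $b$ that contains $I$.

\begin{Lem}\label{lem:m2o}
Let $\xi$ be the stable process and $\eta:=z-\xi$. For a.e.\ $z$, all rational $a>0$ and all $F\ge0$,
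\[
\gamma_z^\theta\Big[\sum_{I\text{ retained, above }a}F\big(\Delta(I_b),b\le a\big)\Big]=\Eb\Big[\Big(\frac z{\eta_a}\Big)^{1+\theta}F(\eta_b,b\le a);\ \underline\eta_a>0\Big].
\]
Under the measure on pairs $(u,I)$ on the left, the neighbours of the $I_b$ correspond to the negative jumps of $b\mapsto\Delta(I_b)$, and their sizes are the absolute values of these jumps. Given $(\Delta(I_b),b\le a)$, the pieces of $u$ on these neighbours and on $I$ are independent, and a piece of size $z'$ has law $\gamma^\theta_{z'}$.
\end{Lem}

\begin{proof}
Compute $\xi$ along the branch below $I$, and put $\eta_b:=\varphi(I)+\xi_a-\xi_b$. By \eqref{eq:phi},
\[
\Delta(I_b)=\eta_b+\max\Big\{0,\,-\inf_{[b,a]}\eta\Big\}.
\]
So $I$ is retained if and only if $\underline\eta_a>0$, and in that case $\Delta(I_b)=\eta_b$ for all $b\le a$.

Now apply \eqref{eq:level}. The piece of $u$ on $I$, or on a side excursion, is the planar excursion associated with the corresponding $e_I$ or $e_J$. Hence the side pieces form a Poisson process with intensity $4\,\dd b\,\nf^\theta$, and the piece on $I$ is independent of them with measure $\nf^\theta$. By \eqref{eq:disint}, given their sizes these pieces have the announced laws, and $z'=\varphi(I)$ has density $\frac{c_+}4z'^{-1-\theta}$. Substitute $z=z'+\xi_a$, which is $x(R)$, and divide by the density $\frac{c_+}4z^{-1-\theta}$.
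\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $I$, above $a$, \emph{locally largest} if it is retained and $b\mapsto\Delta(I_b)$ never jumps to half its value or less on $(0,a]$. Sizes add up at a split, so there is at most one such $I$ above each level. By right-continuity, the levels at which there is one form an interval $[0,a^\bullet)$. Let $\Xi(a)$ be its size.

\head{The law of $\Xi$.} By Lemma \ref{lem:m2o},
\begin{equation}\label{eq:ll}
\gamma_z^\theta\big[F(\Xi(b),b\le a);\,a<a^\bullet\big]=\Eb\Big[\Big(\frac z{\eta_a}\Big)^{1+\theta}F(\eta_b,b\le a);\ \underline\eta_a>0,\ \eta_b>\tfrac12\eta_{b-}\ \forall b\le a\Big].
\end{equation}
The process $\eta$, killed on leaving $(0,\infty)$, is positive and self-similar with index $\theta$. By \cite{CC06,KP}, its Lamperti transform $\chi$ is a killed L\'evy process with Laplace exponent
\[
-\frac{\Gamma(\theta-p)\,\Gamma(1+p)}{\Gamma(\frac12-p)\,\Gamma(\frac12+p)}=\kappa_\theta(p+1+\theta),\qquad-1<p<\theta .
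\]
It jumps by $\log v$, $v\in(0,1)$, at rate $c_+(1-v)^{-1-\theta}\dd v$.

Let $E_t$ be the event that, up to time $t$, $\chi$ is not killed and has no jump $\le-\log2$. Removing these jumps and using \eqref{eq:Psi}, we find
\[
\Eb\big[\ee^{(q-1-\theta)\chi_t};E_t\big]=\ee^{t\Psi_\theta(q)}
\]
for $\theta<q<2\theta+1$, and then for all $q<2\theta+1$ by analyticity. As $\Psi_\theta(0)=0$, the process $\ee^{-(1+\theta)\chi_t}\one_{E_t}$ is a martingale, and under the tilted measure $\chi$ has Laplace exponent $\Psi_\theta$. The weight in \eqref{eq:ll} is this martingale evaluated at the Lamperti clock of time $a$. By optional stopping, $\Xi$ is the cell process.

\head{The offspring.} Fix a rational $a$. By Lemma \ref{lem:m2o}, on $\{a<a^\bullet\}$ and given $\Xi$ up to $a$, the pieces that split off below $a$ are independent of one another and of the piece above $a$. The latter determines the future of $\Xi$. Letting $a$ vary, we conclude that given $\Xi$, the pieces that split off at its negative jumps $-z_i$ are independent with laws $\gamma^\theta_{z_i}$. Repeating the construction inside each of them produces a cell system with the law that defines $\Xb_\theta$.

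\head{Every retained sub-excursion is a cell.} By construction, the cells alive at time $a$ are distinct retained sub-excursions above $a$. Conversely, let $I$ be retained. The function $b\mapsto\Delta(I_b)$ is c\`adl\`ag and bounded away from $0$, so it jumps to half its value or less only finitely many times, say $k$ times. By Lemma \ref{lem:m2o}, a.s.\ no retained branch has a jump to exactly half its value. At each of these $k$ jumps the neighbour is therefore strictly larger. It continues the current cell, while the branch of $I$ enters a daughter. So $I$ belongs to a cell of generation $k$. Hence $\Zb(a)$ is the multiset of the sizes of the cells alive at $a$, for all $a$ simultaneously.
\end{proof}

\begin{Rk}
Since $\Phi$ does not depend on the marks, $\nb[\ee^{-q(m)R};\Phi\in\dd z]=\nb(M>m,\Phi\in\dd z)$. This gives the law of the duration:
\[
\gamma_z^\theta\big[\ee^{-q(m)R}\big]=\frac1{\Gamma(\theta+\frac12)}\int_{mz}^\infty v^{\theta-1/2}\ee^{-v}\,\dd v .
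\]
\end{Rk}

\section{L\'evy excursions stop at $\theta=1$}\label{sec:levy}

We finally show that the range reached in \cite{AD,DS} cannot be enlarged by another choice of L\'evy process.

\begin{Thm}\label{thm:nogo}
Let $(X,Y)$ be a planar L\'evy process such that $Y$ is a standard Brownian motion, and let $\nf$ be its excursion measure in the upper half-plane. If $1<\theta\le\frac32$, the law of $\Zb$ under $\nf(\,\cdot\,,x(R)>0)$ is singular with respect to that of $\Xb_\theta$, whatever the initial size.
\end{Thm}

\begin{proof}
Consider any half-planar excursion with $x(R)>0$, and fix $t\in(0,R)$. As $a\downarrow0$, we have $\Delta(I^t_a)\to x(R)$. The other sub-excursions above $a$ lie in shrinking neighbourhoods of $0$ and $R$, so their sizes tend to $0$ uniformly. Hence $Z^*(a):=\max\Zb(a)$ equals $\Delta(I_a^t)$ for small $a$.

Fix $p\in(1,\theta)$, and let $\mathcal E$ be the event that
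\[
\sum_{0<a\le\varepsilon}|Z^*(a)-Z^*(a-)|^p=\infty\quad\text{for all }\varepsilon>0 .
\]
Under $\nf^\theta$, for a.e.\ $t$ we have $\Delta(I^t_a)=\Phi(e)-\xi^t_a$ for small $a$. The jumps of a $\theta$-stable process are not $p$-summable, so $\mathcal E$ holds a.e.\ by \eqref{eq:bismut}. By Theorem \ref{thm:main} and scaling, $\mathcal E$ has probability one for $\Xb_\theta$.

We turn to $\nf$. By the L\'evy--It\^o decomposition, $X$ is the sum of a multiple of $Y$ and of a L\'evy process independent of $Y$. The first term does not affect sizes, so we may assume that $X$ and $Y$ are independent. Then $x$ is a.e.\ continuous at the endpoints of all sub-excursions, and the jumps of $a\mapsto\Delta(I_a^t)$ are the opposites of the sizes of the side excursions of $t$. By Bismut's description, these sizes form a Poisson process with intensity $4\,\dd a\,\nf(x(R)\in\cdot)$.

Every L\'evy process satisfies $\Eb[X_r^2\wedge1]\le Cr$. Jensen's inequality then gives
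\[
\nf\big[|x(R)|^p\wedge1\big]\le C'\int_0^\infty(r^{p/2}\wedge1)\,r^{-3/2}\,\dd r<\infty ,
\]
because $p>1$. The jumps are thus $p$-summable, and $\mathcal E$ is negligible under $\nf(\,\cdot\,,x(R)>0)$.
\end{proof}

\end{document}
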